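\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\Bbbk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newcommand{\no}[1]{\medskip\noindent(#1)\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof. }}

\begin{document}
\title{\bf Frobenius contraction and the cohomology of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pour $G=\GL_n$, $n\ge24$, en toute caract\'eristique $p>0$, les caract\`eres de la cohomologie des fibr\'es en droites sur $G/B$ ne satisfont \`a aucun syst\`eme fini de r\'ecurrences de Frobenius.\\

Let $G=\GL_n$ with $n\ge24$, in any characteristic $p>0$. We prove that the characters of the cohomology of line bundles on $G/B$ satisfy no finite system of Frobenius recursions, whatever auxiliary functions are allowed. More precisely, their weight multiplicities are not a $p$-regular function of the two weights involved. The proof uses iterated Frobenius contraction to build arbitrarily long nilpotent operators, whose lengths the cohomology can compare.
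\end{abstract}

Let $G$ be a reductive group over an algebraically closed field $\kk$ of characteristic $p>0$, and $B$ a Borel subgroup. Determining the cohomology groups $H^i(\lambda)$ of the line bundles on $G/B$ is an old problem \cite{H}. Steinberg's tensor product theorem computes all simple characters from finitely many of them, one base $p$ digit at a time, and one may hope to treat the $H^i(\lambda)$ likewise. Donkin \cite{D1} expressed the character of $H^i(\lambda_0+p\lambda)$ through Frobenius twists of the cohomology of auxiliary bundles. He showed that for $\SL_3$ the line bundles and certain bundles of rank two close up into a finite recursion \cite{D2}. A first step for $\mathrm G_2$ is in \cite{An}. Recursive formulas are also known for the incidence correspondence \cite{KMRR}, and the Frobenius direct images on Grassmannians of planes have finitely many summands for large $p$ \cite{RSV}.

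We show that for $\GL_n$, $n\ge24$, no finite recursion exists (1.2, Th.). The auxiliary functions need not come from vector bundles, so the obstruction lies in the characters themselves.

Our tool is the Frobenius contraction of Littelmann \cite{Li} and Gros--Kaneda \cite{GK1}, with Donkin's description of it by the Steinberg module \cite[2.1]{GK2}; see also \cite{A}. We first turn a recursion into a finiteness property of iterated contractions (1.4). We then follow these contractions on extremal weight spaces ($2^\circ$) and compute two of them for $\GL_4$ ($3^\circ$). They lengthen a nilpotent operator encoded in four subspaces ($4^\circ$). Finally we run this process twice inside $\GL_{24}$ and read the smaller of the two lengths from the cohomology ($5^\circ$). The matrix $(\min(m,m'))$ has infinite rank, which gives the contradiction.

Regular functions are due to Allouche and Shallit \cite{AS}, and the rank test is the usual Hankel criterion for weighted automata. The four subspace systems we meet are those of Gelfand and Ponomarev \cite{GP}. The sorting maps of (2.3) generate the biHecke monoid of \cite{HST}.

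\sect{1}{Recursions and Frobenius contraction}

From now on $G=\GL_n$, $B$ is upper triangular, $T$ is diagonal, $\Lambda=\Z^n$, $W=\mathfrak S_n$ and $\rho=(n-1,\dots,1,0)$. We write $\alpha_k=\epsilon_k-\epsilon_{k+1}$ for the simple roots, $s_k$ for their reflections, and $e_k^{(m)},f_k^{(m)}$ for the divided powers. The dominant conjugate of $\lambda$ is $\lambda^+$, and $L(\tau)$ is the simple module of highest weight $\tau$. Modules are finite dimensional. For a $B$-module $M$ put $H^i(M)=H^i(G/B,G\times^BM)$, and let
\[
h^i(\lambda,\nu)=\dim H^i(\lambda)_\nu .
\]

\no{1.1} A \emph{finite Frobenius recursion} is a finite family of functions $\chi_a:\Lambda\to\Q[\Lambda]$ satisfying
\[
\chi_a(\lambda_0+p\lambda)=\sum_{b,\delta}c_{a,b,\delta}(\lambda_0)\,\chi_b(\lambda+\delta)^{[1]}
\qquad(\lambda_0\in[0,p[^n,\ \lambda\in\Lambda).
\]
Here the sum is finite, $\delta\in\Lambda$, the coefficients lie in $\Q[\Lambda]$, and $(e^\nu)^{[1]}=e^{p\nu}$.

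A function $h:\Z^d\to\Q$ is \emph{$p$-regular} if the functions $x\mapsto h(p^ex+a)$, with $e\ge0$ and $a\in[0,p^e[^d$, span a finite dimensional space. The same then holds for $|a|\le Cp^e$, with $C$ fixed and $|\cdot|$ the maximum norm, since this only adds bounded translates.

In a finite Frobenius recursion, the coefficient $h_a(\lambda,\nu)$ of $e^\nu$ in $\chi_a(\lambda)$ is $p$-regular. Indeed, each $h_a(px+x_0)$ with $x_0\in[0,p[^{2n}$ is a combination of translates of the $h_b$ by vectors of norm at most some $C$. The translates of norm at most $2C+2$ therefore span a space stable under all the substitutions $x\mapsto px+x_0$.

\no{1.2} {\bf Theorem.} {\it Let $n\ge24$. There is a degree $i$, independent of $p$, such that $h^i$ is not $p$-regular. In particular, $\lambda\mapsto\ch H^i(\lambda)$ belongs to no finite Frobenius recursion.}

\no{1.3} Fix a power $q=p^r\ge4$. For a $G$-module $R$, the $r$-fold contraction is the $G$-module
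\[
R^\phi=\bigoplus_{\nu}R_{q\nu},
\]
in which $R_{q\nu}$ has weight $\nu$ and $e_k^{(m)},f_k^{(m)}$ act through $e_k^{(qm)},f_k^{(qm)}$ \cite[1.1, 1.2]{GK2}. Passing from $\SL_n$ to $\GL_n$ only adds a grading. We need the same construction for $B$-modules. Let $\St=L((q-1)\rho)$, with lowest weight $\sigma$ and lowest weight vector $v_-$.

\smallskip\noindent{\bf Lemma.} {\it Let $M$ be a $B$-module.

(i) The above formulas for $T$ and the $e_k^{(m)}$ define a $B$-module $M^\phi$, isomorphic to $\Hom_{B_r}(\St,M\otimes\sigma)^{[-r]}$.

(ii) $H^i(M^\phi)^{[r]}\simeq\Hom_{G_r}(\St,H^i(M\otimes\sigma))$.}

\pf (i) We adapt \cite[2.3]{GK2}. As a $B_r$-module, $\St$ is freely generated by the $T_r$-module $\kk v_-$ \cite[II.3.18]{J}. So $f\mapsto f(v_-)$ identifies the Hom space with $\bigoplus M_{q\nu}$, compatibly with weights. Since $e_k^{(b)}v_-=0$ for $b\ge q$,
\[
(e_k^{(qm)}f)(v_-)=\sum_{b<q}(-1)^b\binom{qm}{b}e_k^{(qm)}f(v_-)=e_k^{(qm)}f(v_-).
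\]

(ii) This is a case of the expansion in \cite{D1}. The functors $V\mapsto(\mathrm{ind}_B^GV)^{G_r}$ and $V\mapsto\mathrm{ind}_{B/B_r}^{G/G_r}(V^{B_r})$ coincide, which gives two spectral sequences with the same abutment \cite[I.6.12]{J}. For $V=\St^*\otimes M\otimes\sigma$ both degenerate, because $\St^*$ is injective over $G_r$ and $B_r$.

\no{1.4} A \emph{step} is a functor on $B$-modules of the form
\[
M\longmapsto M'=(M\otimes\lambda\otimes L(\tau))^\phi .
\]
Fix $i$ and put $\Delta=\sum_w\mathrm{sgn}(w)e^{w\rho}$. Let $g_M(\nu,\eta)$ be the coefficient of $e^\eta$ in $\Delta\cdot\ch H^i(M\otimes\nu)$.

\smallskip\noindent{\bf Proposition.} {\it (i) For a step as above,
\[
g_{M'}(\nu,\eta)=\sum_\xi\dim L(\tau)_\xi\;g_M(q\nu+\lambda+\sigma,\,q\eta-\xi).
\]

(ii) Suppose $h^i$ is $p$-regular, and fix a finite set of steps. As $M$ runs over the modules obtained from $\kk$ by composites of these steps, the $g_M$ span a finite dimensional space.}

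\pf For a $G$-module $V$, the coefficient of $e^\eta$ in $\Delta\cdot\ch\Hom_{G_r}(\St,V)^{[-r]}$ is the coefficient of $e^{q\eta}$ in $\Delta\cdot\ch V$. As $\St$ is projective over $G_r$, it suffices to check this for the modules $V=H^0(\xi)$. There it follows from (1.3.ii) and Weyl's formula. Now (i) follows from (1.3.ii) and the tensor identity.

We have $g_\kk(\nu,\eta)=\sum_w\mathrm{sgn}(w)h^i(\nu,\eta-w\rho)$. By (i), after $e$ steps $g_M$ is a combination of functions $h^i(q^ex+a)$ with $|a|\le Cq^e$, where $C$ does not depend on $e$. This gives (ii).

\sect{2}{Extremal weight spaces}

A \emph{diagram} $N$ on a finite poset is a contravariant functor to finite dimensional vector spaces. Thus it has maps $N(w')\to N(w)$ for $w\le w'$. For a convex subset $S$, the diagram $N|_S$ agrees with $N$ on $S$ and is zero elsewhere.

For $J\subset[1,n-1]$ we use the standard notation $L_J$, $B_J$, $P_J$, $W_J$, and $W^J$ for the minimal representatives of $W/W_J$. The simple $L_J$-modules are written $L_J(\tau)$.

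\no{2.1} Let $\mu$ be dominant. A \emph{framed module of type $\mu$} is a quotient $M=M_1/M_2$, where $M_2\subset M_1$ are $B$-submodules of a $G$-module $R$ whose weights are all $\le\mu$. Tensor products of framed modules are framed, and the types add. Any character $\lambda$ is framed of type $\lambda^+$, inside $L(\lambda^+)$.

For $w\in W$ put $M_j[w]=R_\mu\cap\dot w^{-1}M_j$. This depends only on $wW_\mu$. If $w<w'=s_\beta w$ with $\beta>0$, a divided power of $e_\beta$ acts on $R_{w'\mu}$ as a lift of $s_\beta$. Hence $M_j[w']\subset M_j[w]$. So $w\mapsto M_1[w]/M_2[w]$ is a diagram on the Bruhat poset $W/W_\mu$, called \emph{the diagram of $M$}.

Let $R_J$ be the sum of the weight spaces $R_\nu$ with $\mu-\nu\in\sum_{k\in J}\mathbb N\alpha_k$. It is an $L_J$-module. For $x\in W^J$ we have $\dot xB_J\dot x^{-1}\subset B$, so the \emph{face}
\[
M^x=(R_J\cap\dot x^{-1}M_1)/(R_J\cap\dot x^{-1}M_2)
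\]
is a $B_J$-module. Faces commute with tensor products, and all faces of $L(\tau)$ equal $L_J(\tau)$ \cite[II.2.11]{J}. The face $\lambda^x$ of a character is $x^{-1}\lambda$ if this lies in $W_J\lambda^+$, and is zero otherwise.

If $\mu$ is minuscule or central on each factor of $L_J$, then $R_J=R_\mu\otimes L_J(\mu)$. In that case $M^x$ is just the diagram of $M$ on the coset $xW_J$, with the $e_k$ acting by the maps of the diagram.

\no{2.2} {\bf Lemma.} {\it Let $M$ be framed of type $\mu$. Let $\lambda\in\Lambda$, let $\mu'$ be dominant, and let $\gamma=\sum_{k\in J}c_k\alpha_k$ with $0\le c_k<q$. Suppose that
\[
\tau=q\mu'+\gamma-\mu-\lambda^+
\]
is dominant. Then $M'=(M\otimes\lambda\otimes L(\tau))^\phi$ is framed of type $\mu'$ inside $R'=(R\otimes L(\lambda^+)\otimes L(\tau))^\phi$. For every $x\in W^J$ we have, as subquotients of $R'_J$,
\[
M'^{\,x}=(M^x\otimes\lambda^x\otimes L_J(\tau))^\phi .
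\]}

\pf Put $S=R\otimes L(\lambda^+)\otimes L(\tau)$. Its weights are $\le q\mu'+\gamma$. Since $c_k<q$, the weights of $R'=S^\phi$ are $\le\mu'$, and $R'_J=(S_J)^\phi$. It remains to show that a lift $\dot x$ acts in the same way on $R'_J$ for the original and for the contracted $G$-structure.

Choose $\dot s_k$ to act as $f_k^{(m)}$ on the vectors of $\alpha_k$-weight $m$ killed by all $e_k^{(a)}$, $a>0$. Argue by induction, writing $x=s_kx'$ with $\ell(x')<\ell(x)$. As $x\in W^J$, the root $x'^{-1}\alpha_k$ is positive and is not a root of $L_J$. So all $e_k^{(a)}$ kill $\dot x'S_J$. On a vector of this space with contracted $\alpha_k$-weight $m$, both actions of $\dot s_k$ are therefore given by $f_k^{(qm)}$.

\no{2.3} Write $w\in W$ as the sequence $(z_1,\dots,z_n)$, $z_k=w(k)$. Then $ws_k$ exchanges $z_k$ and $z_{k+1}$, and $w<ws_k$ if and only if $z_k<z_{k+1}$. A coset $xW_J$ is an ordered partition $(C_1|C_2|\cdots)$ of $[1,n]$ into \emph{classes}: the first $|C_1|$ entries form $C_1$, and so on.

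All our types satisfy $\mu_n=0$ and $\mu_k-\mu_{k+1}\in\{0,1\}$. We say that the entries $k,k+1$ are \emph{tied} when this difference is $0$. The following operations on the diagram $N$ of $M$ are effected by steps.

\smallskip
(i) \emph{Untying and restricting.} Let $W_{\mu'}\subset W_\mu\cap W_J$ and $x\in W^J$. Let $\kappa$ have successive differences $0$ on $J$ and $1$ elsewhere. Apply (2.2) with $\lambda=x\kappa$, $\gamma=0$, and the empty set in place of $J$. The new diagram is the pull-back of $N$ to $W/W_{\mu'}$, restricted to $xW_J$.

\smallskip
(ii) \emph{Tying.} Suppose neither of the entries $k,k+1$ is tied to any other, and let $\mu'$ be obtained by tying them together. Apply (2.2) with $\lambda=0$, $J=\{k\}$ and $\gamma=\alpha_k$. Both $L_J(\mu)$ and $L_J(\tau)$ have dimension two. The contraction of their tensor product is its zero weight space for $\alpha_k$, a sum of two lines. The new diagram is therefore the direct sum of the two pull-backs
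\[
w\mapsto N(w^-),\qquad w\mapsto N(w^+),
\]
where $w^-$ and $w^+$ have $z_k,z_{k+1}$ in increasing and in decreasing order. Let $\Pi_k$ denote tying followed by untying.

\smallskip
(iii) \emph{Cutting.} Suppose $N$ is supported on $xW_J$, $k\notin J$, and the entries $k,k+1$ are as in (ii). If $w\in xW_J$ then $ws_k\notin xW_J$. So $\Pi_k$ followed by restriction to $xW_J$ gives
\[
N|_{z_k<z_{k+1}}\ \oplus\ N|_{z_k>z_{k+1}} .
\]

(iv) \emph{Exchanging.} Let $\mu=\rho$, and let $N$ be supported on a coset with two consecutive classes $C|C'$ of size two, occupying the entries $k-1,\dots,k+2$. Suppose they are \emph{separated}: all of one lies below all of the other. Apply $\Pi_k\Pi_{k-1}\Pi_{k+1}\Pi_k$ and restrict to the coset with $C'|C$. The result is a sum of $16$ pull-backs. A pull-back is nonzero at $w$ only if all four sorting maps move the sequence, since exchanging the classes takes four transpositions. By separation this happens for exactly one of the $16$, the same for all $w$. We thus obtain $N$ transported to the new coset.

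\no{2.4} Suppose $J$ has no two consecutive elements, so that $xW_J\simeq\{0,1\}^J$. A diagram $N$ on this cube has a Koszul complex $\mathrm{Kos}(N)$, whose term of degree $j$ is the sum of the $N(w)$ over the vertices with $j$ coordinates equal to $1$.

\smallskip\noindent{\bf Lemma.} {\it Let $x\in W^J$ and $i=\dim G/B-\ell(x)-j$. There are $\nu,\eta\in\Lambda$ such that, for every framed module $M$ of type $\rho$ with diagram $N$,
\[
g_M(\nu,\eta)=\dim H_j(\mathrm{Kos}(N|_{xW_J})).
\]}

\pf We use the familiar local cohomology computation of \cite{K,T}. Take $\kappa$ as in (2.3.i), put $\nu=x\kappa+\rho$, and let $\mathcal E$ be the bundle of $M\otimes\nu$. Let $\theta$ be a dominant cocharacter with centralizer $L_J$.

Stratify $G/B$ by the orbits $S_w=P_JwB/B$, $w^{-1}\in W^J$. Each is an affine space bundle over $Z_w=L_JwB/B\simeq L_J/B_J$. The groups $H^*_{S_w}(\mathcal E)$ form a $T$-equivariant spectral sequence converging to $H^*(M\otimes\nu)$.

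Let $\mathcal N$ be the normal bundle of $S_w$, of rank $c_w$. The only local cohomology sheaf of $\mathcal E$ along $S_w$ lies in degree $c_w$. It is filtered by the bundles $\mathcal E\otimes\det\mathcal N\otimes(\mathrm{Sym}^a\mathcal N^*)^*$, $a\ge0$. Along $Z_w$, both $\mathcal N$ and the conormal bundle of $Z_w$ in $S_w$ have negative $\theta$-weights. Hence any upper bound $d$ for the $\theta$-weights of $(\mathcal E\otimes\det\mathcal N)|_{Z_w}$ also bounds those of $H^*_{S_w}(\mathcal E)$. Moreover the part of $\theta$-weight $d$ of the latter is the cohomology on $Z_w$ of the corresponding part of the former, shifted by $c_w$.

At $\dot wB$, the weights of $\mathcal N$ are the negative roots $\beta$ outside $L_J$ with $w^{-1}\beta<0$. Their sum is $\zeta-w\rho$, where $\zeta$ is independent of $w$ and $\langle\zeta,\alpha_k^\vee\rangle=1$ for $k\in J$. So the fibre of $\mathcal E\otimes\det\mathcal N$ is $\dot wM\otimes(wx\kappa+\zeta)$. Its $\theta$-weights are at most $d=\langle\rho+\kappa+\zeta,\theta\rangle$. The value $d$ is attained only for $w=x^{-1}$, and there by $M^x\otimes(\kappa+\zeta)$.

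On $Z_{x^{-1}}=(\mathbb P^1)^J$ this module gives an iterated extension of line bundles of degree $0$ or $-2$ in each factor. On one factor, a module with weights $0$ and $2$ and map $e:N_1\to N_0$ gives the cokernel of
\[
N_1\otimes\mathcal O(-2)\longrightarrow N_0\otimes\mathcal O(-2)\ \oplus\ N_1\otimes\mathcal O(-1)^2,
\]
whose components are $e$ and the Euler map. Apply this functorial resolution in every factor. All terms containing an $\mathcal O(-1)$ are acyclic, and what remains is the Koszul complex. So $H^{|J|-j}$ on $Z_{x^{-1}}$ is $H_j(\mathrm{Kos})$, and it lies in a single $T$-weight $\eta_0$.

Finally $c_{x^{-1}}=\dim G/B-\ell(x)-|J|$. Thus $H^i(M\otimes\nu)_{\eta_0}$ is $H_j(\mathrm{Kos})$, and no other weight of $H^i(M\otimes\nu)$ has $\theta$-weight $\ge d$. Take $\eta=\eta_0+\rho$.

\sect{3}{Two contractions for $\GL_4$}

In this section $G=\GL_4$. Let $\sP$ be the poset of two-element subsets of $[1,4]$, and $\sD$ its subset $\{12,13,14,23\}$:
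\[
12<13<14,\,23<24<34 .
\]
Put $\epsilon_K=\sum_{k\in K}\epsilon_k$. A diagram on $\sP$ is the same as a $B$-module with weights among the $\epsilon_K$. If its maps are injective, it is the submodule $\bigoplus N(K)\otimes v_K$ of $N(12)\otimes\bigwedge^2\kk^4$. Projective diagrams have this property, so every diagram is framed of type $\epsilon_{12}$.

\no{3.1} By (2.2) with $\gamma=\epsilon_1-\epsilon_4$, the formulas
\begin{align*}
\Phi N&=(N\otimes\epsilon_{13}\otimes L(q-1,q-2,0,-1))^\phi,\\
\Psi N&=(N\otimes L(q,q-1,0,-1))^\phi
\end{align*}
define exact functors on diagrams on $\sP$.

We compute with extremal weight vectors $t$ of a simple module. If $t$ has $\alpha_k$-weight $-m<0$, then $t'=e_k^{(m)}t$ is extremal and $e_k^{(m-1)}t=f_kt'$. Recall also that $f_k$ commutes with $e_j^{(a)}$ for $j\ne k$.

\no{3.2} {\bf Lemma.} {\it We have $\Phi N(24)=0$, and $\Phi N(13)\to\Phi N(12)$ is surjective. On the subposet $\{12,14,23\}$, the diagrams $\Phi N$ and $N$ are naturally isomorphic.}

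\pf Let $E=L(q-1,q-2,0,-1)$, so that
\[
\Phi N(K)=\bigoplus_IN(I)\otimes E_{q\epsilon_K-\epsilon_I-\epsilon_{13}}.
\]
In a weight of $E$, each coordinate is at most $q-1$ and the sum of any two is at most $2q-3$. This excludes every $I$ when $K=24$. For $K=12,14,23$ it forces $I=K$, and the weight is then extremal.

The summand $I=12$ of $\Phi N(13)$ involves the extremal weight $(q-2,-1,q-1,0)$. So $e_2^{(q)}$ maps this summand onto $\Phi N(12)$.

The map $\Phi N(23)\to\Phi N(12)$ is $e_2^{(q)}e_1^{(q)}$. It sends $y\otimes t$, with $t$ of weight $(-1,q-1,q-2,0)$, to $e_2e_1y\otimes e_2^{(q-1)}e_1^{(q-1)}t$. By (3.1) the second factor is $f_1t''$, with $t''$ extremal of weight $(q-1,q-2,-1,0)$. It is therefore nonzero. For $14$ one finds in the same way $f_3t''\neq0$, with $t''$ of weight $(q-2,q-1,0,-1)$.

\no{3.3} Let $V$ be a plane with three distinct lines $\ell_1,\ell_2,\ell$. For $N$ with injective maps, define a diagram on $\sD$ by
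\begin{align*}
\Theta N(13)&=N(13)\otimes V,&\Theta N(14)&=N(14)\otimes V+N(13)\otimes\ell_1,\\
\Theta N(12)&=N(13)\otimes V+N(12)\otimes\ell,&\Theta N(23)&=N(23)\otimes V+N(13)\otimes\ell_2 .
\end{align*}
For general $N$, read these sums as pushouts. For instance, $\Theta N(12)$ is the pushout of $N(13)\otimes V\leftarrow N(13)\otimes\ell\to N(12)\otimes\ell$.

\smallskip\noindent{\bf Proposition.} {\it There is an integer $c\ge0$ and a natural isomorphism of diagrams on $\sD$
\[
\Psi N\simeq\Theta N\oplus N^{\oplus c}\oplus\bigoplus_uu^*N .
\]
Here $u$ runs over a finite family of order-preserving maps $\sD\to\sP$, each of which is constant or satisfies $u(12)\ne12$. If $N$ is supported at $34$, then $\Psi N(12)=0$.}

\pf Let $E=L(q,q-1,0,-1)$. The last assertion holds because $(q,q,-1,-1)$ is not a weight of $E$. For the first, both sides are right exact, so we may assume that $N$ has injective maps.

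The $G$-module $(\bigwedge^2\kk^4\otimes E)^\phi$ is a sum of copies of $\bigwedge^2\kk^4$. The operators $e_3^{(q)}$, $e_1^{(q)}$ and $e_2^{(q)}$ thus identify its weight spaces at $14$, $23$ and $12$ with the one at $13$, which is
\[
F=\bigoplus_IF_I,\qquad F_I=v_I\otimes E_{q\epsilon_{13}-\epsilon_I}.
\]
Each $\Psi N(K)$, $K\in\sD$, becomes a subspace of $N(12)\otimes F$, and $\Psi N(13)=\bigoplus N(I)\otimes F_I$.

Fix $K\neq13$ in $\sD$, and let $e_k^{(q)}$ be the operator relating it to $13$. This operator respects the decomposition of $\bigwedge^2\kk^4$ into $\alpha_k$-strings. A string $\{I\}$ contributes $N(I)\otimes F_I$ to $\Psi N(K)$. For a string $\{I,I'\}$ with $e_kv_{I'}=v_I$, we have $N(I')\subset N(I)$, and the contribution is
\[
N(I')\otimes(F_I\oplus F_{I'})+N(I)\otimes F',
\]
where
\[
F'=\begin{cases}
v_I\otimes e_k^{(q)}E_{q\epsilon_K-\epsilon_I}&\text{if $K=14,23$,}\\
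F_I\oplus\big(v_{I'}\otimes\ker e_2^{(q)}\big)&\text{if $K=12$.}
\end{cases}
\]
All these subspaces are graded by $I$. Hence, on $\sD$, the diagram $\Psi N$ is the direct sum of its components in the $N(12)\otimes F_I$.

For $I\ne13$, the weight $q\epsilon_{13}-\epsilon_I$ is extremal or is not a weight of $E$. So the component is zero or is a pull-back $u^*N$, where $u(K)$ lies in the relevant string through $I$. For $I=12$ the map $u$ is constant. For $I\ne12,13$ the $\alpha_2$-string through $I$ avoids $12$, so $u(12)\neq12$.

For $I=13$ put $E_0=E_{(q-1,0,q-1,0)}$. The component is given by the formulas for $\Theta N$, with $V$ replaced by $E_0$ and with $\ell_1,\ell_2,\ell$ replaced by
\[
\ell_1=\kk f_3t_1,\qquad\ell_2=\kk f_1t_2,\qquad C=\ker\big(e_2^{(q)}|_{E_0}\big).
\]
Here we used (3.1), and $t_1,t_2$ are extremal of weights $(q-1,0,q,-1)$ and $(q,-1,q-1,0)$.

The vectors $f_3e_2^{(q)}t_1$ and $f_1e_2^{(q)}t_2$ are nonzero and lie in the extremal weight space of weight $(q-1,q,-1,0)$. So $C$ is a hyperplane containing neither $\ell_1$ nor $\ell_2$. The two lines are distinct, because $e_3f_1t_2=0$ while $e_3f_3t_1=(q+1)t_1=t_1$. Put $V=\ell_1\oplus\ell_2$ and $\ell=V\cap C$, and choose a complement $C'$ of $\ell$ in $C$. Then $E_0=V\oplus C'$, and the component is $\Theta N\oplus(N\otimes C')$.

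\sect{4}{Four subspaces}

A \emph{star} $\Sigma$ is a space $Z$ with four linear maps $Y_j\to Z$. It is a \emph{system} if these maps are inclusions. The images of the $Y_j$ form a system $\bar\Sigma$. A system is \emph{thin} if $\dim Z=1$. There are $16$ thin systems. A system in which at most two subspaces differ from $0$ and $Z$ is a direct sum of thin ones.

\no{4.1} Following (3.3), define a functor on systems by
\[
\Theta_{12}\Sigma=(Z\otimes V;\ Y_1\otimes V+Z\otimes\ell_1,\ Y_2\otimes V+Z\otimes\ell_2,\ Y_3\otimes\ell,\ Y_4\otimes\ell).
\]
Define $\Theta_{34}$ by exchanging $(1,2)$ with $(3,4)$.

A graded space $Z=Z^0\oplus Z^1$ with an odd operator $t$ gives the system
\[
(Z;\ Z^0,\ (1+t)Z^0,\ Z^1,\ (1+t)Z^1).
\]
Let $\Sigma_m$ be the system obtained from a basis $z_1,\dots,z_m$ of alternating parity, with $z_1\in Z^0$, $tz_1=0$ and $tz_a=z_{a-1}$ for $a>1$.

\smallskip\noindent{\bf Lemma.} {\it For $m$ even, $\Theta_{12}\Sigma_m$ is the direct sum of $\Sigma_{m+1}$ and thin systems. For $m$ odd, the same holds for $\Theta_{34}\Sigma_m$.}

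\pf By symmetry it suffices to apply $\Theta_{12}$ to a single Jordan block whose generator $z_m$ is odd. Identify $Z\otimes V$ with $Z\oplus Z$, so that $\ell_1,\ell_2$ give the two axes and $\ell$ gives the diagonal $\delta(Z)$. The new system comes from the grading $(Z\oplus Z^0)\oplus\delta(Z^1)$ and the odd operator
\[
t'(a+b,a')=\delta(ta-b),\qquad t'\delta(b)=\delta(tb)\qquad(a,a'\in Z^0,\ b\in Z^1).
\]
We have $t'\delta=\delta t$ and $t'(-z_m,0)=\delta(z_m)$. Also $t'$ has rank $m$. So it has one Jordan block of size $m+1$, with socle $\kk\delta(z_1)$, and all its other blocks have size one.

\no{4.2} For two stars $\Sigma,\Sigma'$, take the tensor product of the complexes $\bigoplus Y_j\to Z$ and $\bigoplus Y'_j\to Z'$. Deleting the terms $Y_j\otimes Y'_j$ leaves the subcomplex
\[
\mathcal C:\quad\bigoplus_{j\ne k}Y_j\otimes Y'_k\longrightarrow\bigoplus_j(Y_j\otimes Z'\oplus Z\otimes Y'_j)\longrightarrow Z\otimes Z',
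\]
in degrees $2,1,0$. Put $\beta(\Sigma,\Sigma')=\dim H_1(\mathcal C)$. This is additive in each variable.

\smallskip\noindent{\bf Lemma.} {\it Up to a bilinear form of finite rank, $\beta(\Sigma,\Sigma')$ equals $\dim H_2(\mathcal C)$ computed for $\bar\Sigma,\bar\Sigma'$. For $\Sigma_{2m},\Sigma_{2m'}$ this dimension is $\min(m,m')$.}

\pf A star is the direct sum of $\bar\Sigma$ and of copies of the four one-dimensional stars with $Z=0$. So passing to $\bar\Sigma,\bar\Sigma'$ changes $\beta$ by a form of finite rank. The Euler characteristic of $\mathcal C$ has finite rank. So does $\dim H_0(\mathcal C)$, as $H_0(\mathcal C)$ is the tensor product of the two cokernels. This proves the first assertion.

Let $\Omega=\ker(\bigoplus Y_j\to Z)$. Then $H_2(\mathcal C)$ is the kernel of $\Omega\otimes\Omega'\to\bigoplus_jY_j\otimes Y'_j$. For a system defined by $t$, we identify $Z$ with $\Omega$ by
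\[
a+b\longmapsto(-a-tb,\ a+ta,\ -b-ta,\ b+tb)\qquad(a\in Z^0,\ b\in Z^1).
\]
The conditions for $j=2,4$ say that an element of $Z\otimes Z'$ is odd. Those for $j=1,3$ then say that it is killed by $t\otimes1+1\otimes t$. The kernel of this operator has the basis
\[
\sum_{a+b=s}(-1)^az_a\otimes z_b,\qquad 2\le s\le\min(2m,2m')+1 .
\]
The odd basis vectors are those with $s$ odd, and there are $\min(m,m')$ of them.

\sect{5}{Proof of the theorem}

\no{5.1} Divide $[1,24]$ into the following pairs.
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
C_j&\{4,18\}&\{3,14\}&\{2,10\}&\{1,6\}\\
Q_j&\{17,20\}&\{13,16\}&\{9,12\}&\{5,8\}\\
C'_j&\{19,24\}&\{15,23\}&\{11,22\}&\{7,21\}
\end{array}
\]
If $n>24$, the remaining integers form singleton classes, placed last and never moved. We omit them from the notation.

Write $A_1=C_1\cup C_2=\{a_1<\dots<a_4\}$ and $A_2=C_3\cup C_4=\{b_1<\dots<b_4\}$. Then $C_1=\{a_2,a_4\}$, $C_3=\{b_2,b_4\}$, and
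\begin{equation}
b_1<b_2<a_1<a_2<b_3<b_4<a_3<a_4 .
\end{equation}
The same statements hold for $A'_1=C'_1\cup C'_2$ and $A'_2=C_3'\cup C_4'$. Consider the coset
\[
xW_J=(A_1|A_2|Q_1|Q_2|Q_3|Q_4|A'_1|A'_2).
\]
Let $\mu$ be the type that ties the first two and the last two entries of each class of size four, and no others. Then
\[
xW_J/W_\mu=\sP^2\times\{0,1\}^4\times\sP^2,
\]
where the coordinate in $\sP$ of a class records its first two entries.

Let $N,N'$ be diagrams on $\sP^2$, and let $\mathbf 1$ denote a constant diagram with value $\kk$. A framed module of type $\mu$ is \emph{in state $(N,N')$} if its diagram is $N\boxtimes\mathbf 1\boxtimes N'$ on this coset and zero elsewhere. Applying (2.3.i) to $\kk$ gives a module $M_0$ in state $(\mathbf 1,\mathbf 1)$.

\no{5.2} Composites of steps can apply each of the following operations to $N$, leaving $N'$ unchanged, or to $N'$, leaving $N$ unchanged.

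\smallskip
(i) \emph{The functors $\Phi_1,\Psi_1,\Phi_2,\Psi_2$}, that is, $\Phi$ or $\Psi$ in the first or second variable of $\sP^2$. Apply (2.2) with $\mu'=\mu$ and with $\gamma$ the highest root of the chosen factor $\GL_4$ of $L_J$. Take $\lambda=x\kappa$ for $\Psi$, and $\lambda=x(\kappa+\epsilon_{13})$ for $\Phi$, with $\kappa$ as in (2.3.i) and $\epsilon_{13}$ placed in that factor. Then restrict to $xW_J$. On the chosen factor we get (3.1), the powers of the determinant cancelling.

On any other factor, with minuscule weight $\omega$, we tensor with $L((q-1)\omega)$ and contract. This changes nothing. Indeed, the weight $q\xi$, $\xi\in W\omega$, arises only as $\xi+(q-1)\xi$, and $e_k^{(q)}$ acts there as $e_k\otimes e_k^{(q-1)}$.

\smallskip
(ii) \emph{Restriction to $\{K\ni1\}$ or to $\{K\not\ni4\}$, in either variable.} For the first, untie the first two entries of the class, restrict to the coset where its first entry is its least element, and tie them again. Only the pull-back by $w^-$ survives. For the second, use the last two entries and the greatest element.

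\smallskip
(iii) \emph{The functor $\mathrm{Cut}$.} Untie the entries $3,4$ and $5,6$, cut as in (2.3.iii) with $k=4$, and tie the two pairs again. For $N'$ use the corresponding entries of $A'_1|A'_2$. The result is
\[
\mathrm{Cut}\,N=\bigoplus_S\big(N|_S\oplus N|_{\sP^2\setminus S}\big),
\]
with one term for each choice of $z_4$ and $z_5$ as the smaller or larger element of its pair. Here $S$ is the set where $z_4<z_5$. By (1), this inequality means $z_4\in\{a_1,a_2\}$ and $z_5\in\{b_3,b_4\}$. So the four sets are $S=S_1\times S_2$, with $S_1$ and $S_2$ each equal to $\sP\setminus\{12\}$ or $\{34\}$.

\no{5.3} We work in split Grothendieck groups with rational coefficients. A diagram $N$ on $\sP^2$ has an associated star $\Sigma N$, with
\[
Z=N(12,12),\qquad (Y_1,\dots,Y_4)=\big(N(14,12),\,N(23,12),\,N(12,14),\,N(12,23)\big).
\]
Let $\mathsf W=(\sD\times\{12\})\cup(\{12\}\times\sD)$. Call a diagram \emph{negligible} if it vanishes on $\mathsf W$ and at all points having a coordinate $24$. Put
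\[
\Gamma=(\mathrm{Cut}-3)\,\Phi_1\Phi_2,\qquad N^\circ=(\Phi_1\Phi_2N)|_{\mathsf W}.
\]
By (3.2), $\Sigma N^\circ\simeq\Sigma N$, and both $N^\circ(13,12)$ and $N^\circ(12,13)$ map onto $Z$.

Again by (3.2), $\Phi_1\Phi_2N$ vanishes at all points with a coordinate $24$. It is therefore the direct sum of a diagram supported on $\sD^2$ and a negligible diagram. On $\sD^2$, three of the four sets $S$ of (5.2.iii) are empty, and the fourth is the complement of $\mathsf W$. Hence
\begin{equation}
\Gamma N=N^\circ+\text{a linear combination of negligible diagrams.}
\end{equation}

Let $U$ be the span of the diagrams obtained from $\mathbf 1$ by the operations (5.2).

\smallskip\noindent{\bf Proposition.} {\it The image $\bar\Sigma(U)$ contains the class of $\Sigma_m$ for every $m\ge1$.}

\pf The operations (5.2.ii) show that $\bar\Sigma(U)$ contains all $16$ thin systems, among them $\Sigma_1$. By (4.1) it suffices to prove that $\bar\Sigma(U)$ is stable under $\Theta_{12}$ and $\Theta_{34}$. By symmetry, it is enough to show that for every $N$
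\[
\bar\Sigma\big((\Psi_1-c)\Gamma N\big)=\Theta_{12}\bar\Sigma N+\text{thin systems}.
\]
A negligible diagram vanishes at $(12,12)$, and so does its image under $\Psi_1$, by the last assertion of (3.3). By (2) we may therefore replace $\Gamma N$ by $N^\circ$. We examine the summands given by (3.3). The $c$ copies of $N^\circ$ have been subtracted.

Consider a pull-back by $u$. If $u$ is constant, its system has $Y_1=Y_2=Z$. If $u(12)\ne12$, it has $Y_3=Y_4=0$, since $N^\circ$ is supported on $\mathsf W$. In both cases it is a sum of thin systems.

There remains $\Theta$. Write $\bar\Sigma N=(Z;Y_1,\dots,Y_4)$, let $X=N^\circ(13,12)$, and let $X_0$ be the kernel of the surjection $X\to Z$. The new ambient space is
\[
\tilde Z=(X\otimes V)/(X_0\otimes\ell).
\]
Its subspace $Z_0=X_0\otimes V/\ell$ has quotient $Z\otimes V$. The first two new subspaces contain $Z_0$, and their images in the quotient are $Y_j\otimes V+Z\otimes\ell_j$. The last two are $Y_3\otimes\ell$ and $Y_4\otimes\ell$, inside $Z\otimes\ell\subset\tilde Z$, because $N^\circ$ vanishes at $(13,14)$ and $(13,23)$. Choose a complement of $Z_0$ containing $Z\otimes\ell$. It splits the system as $\Theta_{12}\bar\Sigma N\oplus(Z_0;Z_0,Z_0,0,0)$.

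\no{5.4} {\bf Proposition.} {\it There are a degree $i$ independent of $p$, weights $\nu,\eta$, and finitely many integers $n_s$ and composites of steps $\Xi_s$, such that for every $M$ in state $(N,N')$,
\[
\sum_sn_s\,g_{\Xi_sM}(\nu,\eta)=\beta(\Sigma N,\Sigma N').
\]}

\pf Apply $\Gamma$ to $N$ and to $N'$, and untie all entries. In each class of size four, apply $\Pi$ to the two middle entries. Then restrict to
\[
(C_1|C_2|C_3|C_4|Q_1|Q_2|Q_3|Q_4|C'_1|C'_2|C'_3|C'_4).
\]
This coset is a cube. Its coordinates $y_j,o_j,y'_j\in\{0,1\}$ equal $1$ when the pair $C_j$, $Q_j$, $C'_j$ respectively is in decreasing order.

Number the elements of $A_1$ as $1,\dots,4$. The two pull-backs in $\Pi$ read the following points of $\sP$.
\[
\begin{array}{c|cccc}
(y_1,y_2)&(0,0)&(1,0)&(0,1)&(1,1)\\
\text{sequence}&2413&4213&2431&4231\\\hline
w^-&12&14&23&24\\
w^+&24&24&24&34
\end{array}
\]
The other three classes behave in the same way. So $N^\circ$ becomes the star $\Sigma N$, placed at the vertices with $\sum y_j\le1$ and extended by zero. A negligible diagram becomes one that vanishes at those vertices.

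The pair $Q_j$ is separated from $C_k$ for $k>j$, and from $C'_k$ for $k<j$. By (2.3.iv) we can therefore pass to the order
\[
(C_1|Q_1|C_2|Q_2|C_3|Q_3|C_4|Q_4|C'_1|C'_2|C'_3|C'_4).
\]
We have $\min C_j<\min Q_j<\max C_j<\max Q_j$. So the last entry of $C_j$ exceeds the first entry of $Q_j$ exactly when $y_j=o_j=0$. Cutting between these entries splits off the restriction to $\{y_j=o_j=0\}$. That set is itself a coset, so by (2.3.i) we can subtract this summand. Do so for each $j$. Next pass to the order
\[
(C_1|C_2|C_3|C_4|Q_1|C'_1|Q_2|C'_2|Q_3|C'_3|Q_4|C'_4).
\]
As $\min Q_j<\min C'_j<\max Q_j<\max C'_j$, we can remove the sets $\{o_j=y'_j=0\}$ in the same way. The diagram is now restricted to the set
\[
\mathsf S=\{\text{for each $j$, either $o_j=1$ or $y_j=y'_j=1$}\}.
\]
Apply (2.4) on this last coset, in Koszul degree $5$. This determines $i$, $\nu$ and $\eta$.

A vertex of $\mathsf S$ has Koszul degree at least $4+\sum y_j$, and at least $4+\sum y'_j$. So the terms with a negligible factor live in degrees $\ge6$ and contribute nothing. For the main term $\Sigma N\boxtimes\mathbf 1\boxtimes\Sigma N'$, the vertices with all $o_j=1$ carry the tensor product of the two complexes of (4.2), shifted by $4$. The only other nonzero vertices carry a second copy of each $Y_j\otimes Y'_j$, at $o_j=0$, and the first copy maps isomorphically onto it. The Koszul complex thus contains the shifted complex $\mathcal C$ as a subcomplex with acyclic quotient. Its homology in degree $5$ is $H_1(\mathcal C)$.

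\no{5.5} We can now prove (1.2). Take $i$ as in (5.4), and suppose that $h^i$ is $p$-regular. Only finitely many different steps occur in (5.1)--(5.4).

For a word $a$ in the operations (5.2), let $N_a$ be the diagram it produces from $\mathbf 1$. Let $M_a$ be the module in state $(N_a,\mathbf 1)$ that it produces from $M_0$. By (1.4.ii), the functions $g_{M_a}$ span a finite dimensional space.

Given a second word $b$, apply it to the second diagram of $M_a$ and then use (5.4). By (1.4.i), the number $\beta(\Sigma N_a,\Sigma N_b)$ is a linear combination of values of $g_{M_a}$, with coefficients and arguments depending only on $b$. Hence the form $\beta(\Sigma\,\cdot\,,\Sigma\,\cdot\,)$ has finite rank on $U$.

By (5.3), choose $u_m\in U$ with $\bar\Sigma u_m=\Sigma_{2m}$. By (4.2), the matrix $\beta(\Sigma u_m,\Sigma u_{m'})$ differs from $(\min(m,m'))$ by a matrix of finite rank. But every leading principal minor of $(\min(m,m'))$ equals $1$. This contradiction proves the theorem.

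\no{5.6} {\bf Remarks.} (i) The theorem also holds for $\SL_n$, $n\ge24$. The function $h^i$ for $\GL_n$ is obtained from that for $\SL_n$ by a linear substitution and by multiplication with the indicator function of $\sum\lambda_k=\sum\nu_k$. Both operations preserve $p$-regularity.

(ii) It follows that Donkin's procedure \cite{D1,D2} cannot close up on finitely many auxiliary bundles and their twists for these groups. We do not know the least $n$ for which the theorem holds. The proof uses individual weight multiplicities, and it does not decide whether $\dim H^i(\lambda)$, or the vanishing of $H^i(\lambda)$, is $p$-regular.

\end{document}
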